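\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm{d}}

\title[The supersonic-sonic patch of the Frankl problem]
{A short construction of the supersonic-sonic patch in the Frankl problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Li constructed a supersonic-sonic patch for the two-dimensional steady
irrotational Euler equations from a Mach number prescribed on a concave
streamline. We give a short proof of their theorem. In Chaplygin's variables,
each characteristic unknown is a weighted average of values further along its
characteristic. The resulting maximum principle supplies every estimate that is
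needed, and the map to the physical plane stays nondegenerate on the sonic line.
The same proof improves the regularity of the flow and of the sonic curve from
$C^{1,1/6}$ to $C^{1,2/3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A fast subsonic stream passing over an airfoil develops a bounded supersonic
region next to the profile \cite{CF}. Morawetz \cite{Mor} showed that smooth
flows of this kind do not, in general, survive a perturbation of the profile.
Frankl \cite{Fra} proposed leaving part of the profile free, and Kuz'min
\cite{Kuz} modified that problem by prescribing the velocity on the remaining
part. This raises the following question. If the velocity is given on an
upstream arc $\widehat{PE}$ that begins at a sonic point $P$, is there a smooth
supersonic flow that extends from this arc to a sonic curve?

Local supersonic solutions near a given sonic curve were found by Zhang and
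Zheng \cite{ZZ}, and a patch with data on both a streamline and a characteristic
was built in \cite{HL0}. The question above, with data on the streamline alone,
was answered by Hu and Li \cite{HL}. They use characteristic decompositions and
a partial hodograph transformation, and obtain $C^{1,1/6}$ regularity up to the
sonic curve. Barthwal and Raja Sekhar \cite{BR} have since applied this method
to axisymmetric relativistic flow, again with the exponent $1/6$. Pandey and
Raja Sekhar \cite{PR} applied it to self-similar flow of a van der Waals gas,
with any exponent below $1/3$. The present paper concerns the original problem.

The flow is steady, isentropic and irrotational, so its velocity $(u,v)$
satisfies
\begin{equation}\label{euler}
(c^2-u^2)u_x-uv(u_y+v_x)+(c^2-v^2)v_y=0,\qquad u_y-v_x=0 .
\end{equation}
The speed $q=\sqrt{u^2+v^2}$ and the sound speed $c$ are related by Bernoulli's
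law
\begin{equation}\label{bern}
q^2+\frac{2c^2}{\gamma-1}=B_0 .
\end{equation}
Here $\gamma>1$ and $B_0>0$ are constants, and $c^2$ is a constant multiple of
$\rho^{\gamma-1}$, where $\rho$ is the density. The Mach number is $M=q/c$.

In \cite{HL} the distance from the sonic state is measured by
$t=\sqrt{1-M^{-2}}$, and the map to the physical plane degenerates at $t=0$.
The proof there needs separate arguments for a lower bound, an upper bound, a
weighted derivative bound and a bound on a singular quotient. We use
Chaplygin's variable $\sigma\sim t^2$ instead, and normalize the unknowns of
\cite{HL} so that constants solve their equations. One maximum principle
(Lemma \ref{max}), applied to the unknowns and then to one of their derivatives,
replaces all four arguments. The Jacobian is bounded below on the closed domain,
so no regularity is lost on returning to the physical plane.

The tools are classical. For the hodograph equations see \cite{Bers}. Our lower
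bound on the Jacobian is a form of the theorem that no limit line occurs in a
local supersonic region; see Nikolskii and Taganov \cite{NT}, Friedrichs
\cite{Fri}, Manwell \cite{Man}, and Kolodner and Morawetz \cite{KM}. Related
uses of the monotonicity of Chaplygin's coefficient appear in
\cite{Bers0,ANP}. Our contribution is the observation that this mechanism gives
the whole construction, including the regularity at the sonic curve. The only
result on partial differential equations that we quote is the solvability of the
Cauchy problem for a linear, strictly hyperbolic system.

The theorem to be proved is the following.

\begin{theorem}[Hu and Li \cite{HL}]\label{thm0}
Let the arc $\widehat{PE}$: $y=\varphi(x)$ be increasing and concave, and let
$\hat M(x)$ increase along it from the value $1$ at $P$. Suppose that $\varphi'$
and $\hat M$ are of class $C^2$ and that
\begin{equation}\label{cond}
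\frac{\varphi''}{1+(\varphi')^2}
+\frac{2\sqrt{\hat M^2-1}\,\hat M'}{\hat M\,(2+(\gamma-1)\hat M^2)}<0
\quad\text{on }\widehat{PE}.
\end{equation}
Then there are a smooth sonic curve $\widehat{PD}$ and a smooth solution of
\eqref{euler} in a region $PED$, for which $\widehat{PE}$ is a streamline with
Mach number $\hat M$.
\end{theorem}

Section \ref{s2} introduces the hodograph variables and states the result
precisely. Section \ref{s3} solves the linear problem up to the sonic line.
Section \ref{s4} shows that the map to the physical plane is one-to-one and
completes the proof. Throughout, $C$ denotes positive constants that depend only
on the data.

\section{The problem in Chaplygin's variables and the main result}\label{s2}

\subsection{The hodograph equations}

Write $u+iv=qe^{i\theta}$ and $\sin\omega=1/M$. The negative characteristics of
\eqref{euler} are the curves of inclination $\theta-\omega$. By \eqref{bern},
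$\rho$, $c$ and $M$ are functions of $q$, with
\[
\frac{\rd\rho}{\rd q}=-\frac{\rho M^2}{q},\qquad
\frac{\rd M}{\rd q}=\frac{M(2+(\gamma-1)M^2)}{2q}.
\]
By the first of these identities, \eqref{euler} says exactly that the two forms
\begin{equation}\label{forms}
u\,\rd x+v\,\rd y,\qquad \rho\,(u\,\rd y-v\,\rd x)
\end{equation}
are closed. Let $q_*$ be the sonic speed and $\theta_1$ the inclination of
$\widehat{PE}$ at $P$. For $q\ge q_*$ put
\[
r=\theta_1-\theta,\qquad
\sigma=\int_{q_*}^{q}\frac{\rho}{q}\,\rd q,\qquad
K=\frac{M^2-1}{\rho^2},\qquad
\nu=\int_0^\sigma\sqrt K\,\rd\sigma .
\]
Then $q,\rho,c,M,K$ are smooth functions of $\sigma$ up to the sonic value
$\sigma=0$. Since $M$ increases and $\rho$ decreases, we have $K(0)=0$ and
$K'(\sigma)>0$ for $\sigma\geq0$. Moreover,
\begin{equation}\label{ids}
\frac{\rd}{\rd\sigma}\frac1q=-\frac1{\rho q},\qquad
\frac{\rd}{\rd\sigma}\frac1{\rho q}=\frac Kq,\qquad
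\frac{\rd\nu}{\rd M}=\frac{2\sqrt{M^2-1}}{M(2+(\gamma-1)M^2)} .
\end{equation}

Given $C^1$ functions $f,g$ of $(\sigma,r)$, consider the forms
\begin{equation}\label{zeta}
\lambda=f\,\rd r-Kg\,\rd\sigma,\qquad
\mu=g\,\rd r-f\,\rd\sigma,\qquad
\zeta=\frac{e^{i\theta}}{q}\Big(\lambda+\frac i\rho\,\mu\Big).
\end{equation}
The forms $\lambda$ and $\mu$ are closed if and only if
\begin{equation}\label{lin}
f_\sigma+Kg_r=0,\qquad g_\sigma+f_r=0 .
\end{equation}
In that case $\zeta$ is closed as well, because \eqref{ids} gives
\[
\begin{aligned}
qe^{-i\theta}\,\rd\zeta
&=\Big(-i\,\rd r-\frac{\rd\sigma}{\rho}\Big)\wedge\lambda
+\Big(\frac{\rd r}{\rho}+iK\,\rd\sigma\Big)\wedge\mu\\
&=\Big(-iKg-\frac f\rho+\frac f\rho+iKg\Big)\,\rd\sigma\wedge\rd r=0 .
\end{aligned}
\]
We shall obtain $z=x+iy$ as a primitive of $\zeta$. The forms $\lambda,\mu$ will
then be the forms \eqref{forms}.

\subsection{The precise statement}

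Let $P$ and $E$ have abscissae $x_1<x_2$. The hypotheses of Theorem \ref{thm0}
are \eqref{cond} on $[x_1,x_2]$ and
\begin{equation}\label{hyp}
\varphi',\hat M\in C^2([x_1,x_2]),\quad \varphi'\ge0,\quad \hat M'\ge0,\quad
\hat M(x_1)=1,\quad \hat M>1\text{ on }(x_1,x_2].
\end{equation}
We prove the following precise version of it.

\begin{theorem}\label{thm1}
Assume \eqref{cond} and \eqref{hyp}. There are a closed Jordan region $PED$,
bounded by $\widehat{PE}$ and two arcs $\widehat{PD}$ and $\widehat{DE}$, and a
solution of \eqref{euler}, \eqref{bern} in it, with the following properties.
\begin{enumerate}
\item On $\widehat{PE}$ we have $\theta=\arctan\varphi'$ and $M=\hat M$. We have
$M=1$ on $\widehat{PD}$, and $M>1$ in the rest of the region.
\item $(\theta,M)\in C^{1,2/3}(PED)\cap C^2(PED\setminus\widehat{PD})$.
\item $\widehat{PD}$ is a regular embedded arc of class $C^{1,2/3}$, and
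$\widehat{DE}$ is a negative characteristic.
\item $\theta$ is strictly decreasing along $\widehat{PD}$ and along
$\widehat{DE}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The corresponding statement, \cite[Theorem 2.1]{HL}, is written for
$(\theta,1/M)$. It assumes $\varphi'>0$ and $\hat M'>0$, and has the exponent
$1/6$. It also writes $\widehat{PD}$ as a graph over the $x$-axis. We do not,
because this can fail. Indeed, let $\pa_s$ and $\pa_n$ be the derivatives along
and normal to the flow. Every solution that is $C^1$ up to $P$ satisfies
$\pa_nq=q\,\pa_s\theta$ by irrotationality. Its sonic curve therefore has the
tangent $e^{i\theta}(-q\,\pa_s\theta+i\,\pa_sq)$ at $P$. This tangent is
vertical if $\pa_sq\tan\theta=-q\,\pa_s\theta$ at $P$. Such data are admissible
on a short arc, since \eqref{cond} at $P$ does not restrict $\hat M'(x_1)$.
\end{remark}

\subsection{The boundary values of $(f,g)$}

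Let $\hat\theta=\arctan\varphi'$. By \eqref{ids}, condition \eqref{cond} says
that $\theta+\nu$ has a negative $x$-derivative along $\widehat{PE}$. Since
$\nu$ is nondecreasing there, $\hat\theta'<0$. Hence
$r=\theta_1-\hat\theta(x)\in[0,r_0]$ is a $C^2$ parameter on $\widehat{PE}$. The
tangent vector with respect to this parameter is $R(r)e^{i\theta}$, where the
radius of curvature $R$ is positive and belongs to $C^1([0,r_0])$.

The prescribed states form a curve $\Gamma$: $\sigma=h(r)$ in the hodograph
plane, and the hypotheses become
\begin{equation}\label{h}
h\in C^2([0,r_0]),\quad h(0)=0,\quad h>0\text{ on }(0,r_0],\quad h'\geq0,\quad
\sqrt{K(h)}\,h'<1 .
\end{equation}
On $\Gamma$ we prescribe
\begin{equation}\label{data}
f=\hat f:=\frac{qR}{1-K(h')^2},\qquad g=\hat g:=h'\hat f .
\end{equation}
These functions belong to $C^1([0,r_0])$. They are chosen so that $\mu=0$ and
$\lambda=qR\,\rd r$ along $\Gamma$, that is,
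\begin{equation}\label{wall}
\zeta=Re^{i\theta}\,\rd r\quad\text{along }\Gamma .
\end{equation}
By \eqref{h}, there are constants $m_0,m_1$ such that
\begin{equation}\label{bd}
0<m_0\le\hat f\pm\sqrt K\,\hat g=\frac{qR}{1\mp\sqrt K\,h'}\le m_1
\quad\text{on }\Gamma .
\end{equation}

\section{Solutions in the hodograph plane}\label{s3}

\subsection{The linear problem}

The characteristic coordinates of \eqref{lin} are $\xi=r+\nu$ and $\eta=r-\nu$.
By \eqref{h}, both have positive $r$-derivatives along $\Gamma$. Let
$\eta_0\in(0,r_0)$ be the value of $\eta$ at the endpoint $E'=(h(r_0),r_0)$, and
set
\[
\Omega=\{(\sigma,r):\ 0\le r\le r_0,\ 0\le\sigma\le h(r),\ \eta\le\eta_0\},
\qquad \Omega^+=\Omega\cap\{\sigma>0\}.
\]
Thus $\Omega$ is a curvilinear triangle with vertices $P'=(0,0)$,
$D'=(0,\eta_0)$ and $E'$. Its sides are $\Gamma$, the sonic segment $P'D'$ and
the characteristic $\eta=\eta_0$. Both characteristics through a point of
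$\Omega$, followed in the direction of increasing $\sigma$, stay in $\Omega$
until they reach $\Gamma$.

\begin{theorem}\label{thm2}
Problem \eqref{lin}, \eqref{data} has a solution
$f,g\in C^1(\Omega^+)\cap C^{2/3}(\Omega)$, and
$m_0\le f\pm\sqrt K g\le m_1$ in $\Omega$.
\end{theorem}

The rest of this section proves Theorem \ref{thm2}. Put
\[
U=f+\sqrt K\,g,\qquad V=f-\sqrt K\,g,\qquad k=K^{1/4},\qquad
\pa_\pm=\pa_\sigma\pm\sqrt K\,\pa_r .
\]
(The unknowns of \cite{HL} are $2U/(cM^2)$ and $2V/(cM^2)$.) For $\sigma>0$,
system \eqref{lin} is equivalent to
\begin{equation}\label{UV}
\pa_+U=\frac{k'}{k}(U-V),\qquad \pa_-V=\frac{k'}{k}(V-U).
\end{equation}
The first equation reads $\pa_+(U/k)=-Vk'/k^2$. So if $A,B\in\Omega^+$ lie on
the same curve $\eta=\text{const}$ and $\sigma_A\le\sigma_B$, then
\begin{equation}\label{mean}
U(A)=\frac{k_A}{k_B}\,U(B)+k_A\int_{AB}V\,\frac{k'}{k^2}\,\rd\sigma ,
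\end{equation}
where $k_A=k(\sigma_A)$ and $k_B=k(\sigma_B)$. The same formula, with $U$ and
$V$ interchanged, holds on the curves $\xi=\text{const}$. We refer to both
formulas as \eqref{mean}. Since $k'>0$, the weights in \eqref{mean} are
positive, and their total is $k_A/k_B+k_A(1/k_A-1/k_B)=1$.

\subsection{Existence and bounds}

We use the following classical fact \cite[Chapter V]{CH}. Let $T$ be a compact
triangle bounded by a segment $\xi=\text{const}$, a segment $\eta=\text{const}$,
and a $C^2$ arc along which $\xi$ and $\eta$ have positive derivatives. Consider
a system
\[
U_\xi=a_{11}U+a_{12}V,\qquad V_\eta=a_{21}U+a_{22}V
\]
whose coefficients are smooth near $T$. For $C^1$ data on the arc, it has a
unique solution in $C^1(T)$. The solution is $C^\infty$ if the arc and the data
are.

Since $\pa_+=2\sqrt K\,\pa_\xi$ and $\pa_-=-2\sqrt K\,\pa_\eta$, system
\eqref{UV} has this form for $\sigma>0$. The triangle cut out by $\Gamma$ and
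the two characteristics through $A\in\Omega^+$ lies in $\{\sigma\ge\sigma_A\}$.
Every point of $\Omega^+$ has a relative neighborhood inside such a triangle,
and the solutions on these triangles agree by uniqueness. Hence \eqref{lin},
\eqref{data} has a solution $f,g\in C^1(\Omega^+)$.

\begin{lemma}\label{max}
Let $(U,V)$ be any continuous pair on $\Omega^+$ that satisfies \eqref{mean}. If
$a\le U,V\le b$ on $\Gamma\setminus\{P'\}$, then $a\le U,V\le b$ in $\Omega^+$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, let $N$ be the maximum of $\max\{U,V\}$ on the
compact set $\Omega\cap\{\sigma\ge\varepsilon\}$. Say $N=U(A)$; the other case
is symmetric. Apply \eqref{mean} with $B\in\Gamma$. With
$\tau=k_A/k_B\in(0,1]$, it gives $N\le\tau b+(1-\tau)N$, so $N\le b$. For the
lower bound, consider $(-U,-V)$.
\end{proof}

By \eqref{bd} and Lemma \ref{max}, our solution satisfies
\begin{equation}\label{pos}
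m_0\le U,V\le m_1\quad\text{in }\Omega^+ .
\end{equation}

\subsection{Regularity up to the sonic line}

\begin{lemma}\label{grad}
In $\Omega^+$ we have $|f_r|+|f_\sigma|+|g_\sigma|+\sqrt\sigma\,|g_r|\le C$.
\end{lemma}

\begin{proof}
The weights in \eqref{mean} do not depend on $r$. Translating an interior
characteristic segment in the $r$-direction and differentiating, we see that the
continuous pair $(U_r,V_r)$ satisfies \eqref{mean} on it. Every characteristic
segment in $\Omega^+$ is a limit of interior ones, so $(U_r,V_r)$ satisfies
\eqref{mean} in general.

Next, differentiate \eqref{data} along $\Gamma$ and use \eqref{lin}. This gives
\begin{equation}\label{trace}
\hat f'=f_r-Kh'g_r,\qquad \hat g'=g_r-h'f_r
\quad\text{on }\Gamma\setminus\{P'\}.
\end{equation}
The determinant $1-K(h')^2$ has a positive minimum on $[0,r_0]$. Hence $f_r$ and
$g_r$ are bounded on $\Gamma\setminus\{P'\}$, and so are $U_r$ and $V_r$. Lemma
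\ref{max} now gives
\[
|f_r|+\sqrt K\,|g_r|=\max\{|U_r|,|V_r|\}\le C\quad\text{in }\Omega^+ .
\]
The lemma follows from \eqref{lin} and $K\ge\sigma/C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Let $A,B\in\Omega^+$, $\delta=|A-B|$ and $\ell\ge\max\{\sigma_A,\sigma_B\}$.
Define a path $L_\ell$ as follows. Start at $A$ and increase $\sigma$, with $r$
fixed, up to the curve $\sigma=\min\{\ell,h(r)\}$. Follow that curve to $r=r_B$,
and then decrease $\sigma$ down to $B$. This path lies in $\Omega^+$, because
$\eta$ decreases with $\sigma$ and increases with $r$.

Take $\ell=\max\{\sigma_A,\sigma_B\}+\delta^{2/3}$. The first and last legs have
length at most $\delta+\delta^{2/3}$, and on them $|f_\sigma|+|g_\sigma|\le C$.
On the middle leg, $r$ changes by at most $\delta$. That leg lies partly on
$\Gamma$, where $|\hat f'|+|\hat g'|\le C$, and partly on $\sigma=\ell$, where
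$|f_r|+|g_r|\le C\delta^{-1/3}$. Therefore
\[
|f(A)-f(B)|+|g(A)-g(B)|\le C\delta^{2/3}.
\]
So $f$ and $g$ extend to $C^{2/3}(\Omega)$, and \eqref{pos} holds on $\Omega$ by
continuity.
\end{proof}

The choice $\ell=\max\{\sigma_A,\sigma_B\}$ shows also that any
$A,B\in\Omega^+$ are joined in $\Omega^+$ by a path of length at most $C|A-B|$.

\section{Solutions in the physical plane}\label{s4}

\subsection{Inversion}

The form $\zeta$ is closed on the simply connected set $\Omega^+$, so it has a
primitive $z=x+iy\in C^2(\Omega^+)$. By \eqref{zeta},
\begin{equation}\label{Dz}
z_r=\frac{e^{i\theta}}{q}\Big(f+\frac{ig}{\rho}\Big),\qquad
z_\sigma=-\frac{e^{i\theta}}{q}\Big(Kg+\frac{if}{\rho}\Big),
\end{equation}
and these functions belong to $C^{2/3}(\Omega)$. Integrating along the short
paths just described, we find that $z$ extends to a Lipschitz map on $\Omega$
with
\begin{equation}\label{taylor}
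|z(B)-z(A)-Dz(A)(B-A)|\le C|B-A|^{5/3},\qquad A,B\in\Omega .
\end{equation}
Normalize $z$ by $z(P')=P$. By \eqref{wall}, $z$ sends each point of $\Gamma$ to
the point of $\widehat{PE}$ with the same parameter $r$. From \eqref{Dz} and
\eqref{pos} we get, on all of $\Omega$,
\begin{equation}\label{jac}
J:=x_\sigma y_r-x_ry_\sigma=\frac{UV}{\rho q^2}\ge\frac1C,\qquad
\pa_+z=\frac{V}{\rho c}\,e^{i(\theta-\omega)} .
\end{equation}

A positive Jacobian gives only local injectivity. For global injectivity we show
that $y$ increases along each level set of $x$, a standard device for plane maps
(compare \cite{GN}). A level set may leave $\Omega$ through the sonic side and
come back. To bridge such gaps, we prolong each negative characteristic beyond
its sonic endpoint by its tangent ray.

\begin{lemma}\label{inj}
The map $z$ is one-to-one on $\Omega$.
\end{lemma}

\begin{proof}
In this proof we use the coordinates $(\sigma,\eta)$, in which
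\[
\Omega=\{0\le\eta\le\eta_0,\ 0\le\sigma\le\sigma_\Gamma(\eta)\},
\]
where $\sigma=\sigma_\Gamma(\eta)$ describes $\Gamma$. The change of coordinates
is $C^1$ and has Jacobian $1$. The new derivatives $\pa_\sigma$ and $\pa_\eta$
are the old $\pa_+$ and $\pa_r$.

In $\Omega$ we have $0\le\theta<\pi/2$, because $\varphi'\ge0$. On $\sigma=0$ we
have $\theta=\theta_1-\eta>0$, because $\eta_0<r_0$. Also $0<\omega\le\pi/2$,
with $\omega=\pi/2$ only on $\sigma=0$. Thus $|\theta-\omega|<\pi/2$ everywhere.
By \eqref{jac} and compactness, $x_\sigma\ge m$ in $\Omega$ for some $m>0$.

Fix $a\in\mathbb R$, and let $I$ be the set of $\eta\in[0,\eta_0]$ with
$x(\sigma_\Gamma(\eta),\eta)\ge a$. This set is an interval, since $x$ increases
along $\widehat{PE}$. For $\eta\in I$, let $s(\eta)$ be the least $\sigma\ge0$
with $x(\sigma,\eta)\ge a$. Then $x(s(\eta),\eta)=a$ whenever $s(\eta)>0$, and
every point of $\Omega$ at which $x=a$ has the form $(s(\eta),\eta)$. The
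function $s$ is Lipschitz: if $s(\eta')<s(\eta)$, then
\[
m\big(s(\eta)-s(\eta')\big)\le a-x(s(\eta'),\eta)
\le x(s(\eta'),\eta')-x(s(\eta'),\eta)\le C|\eta-\eta'| .
\]
Hence the function
\[
H(\eta)=y(s(\eta),\eta)+\big(x(s(\eta),\eta)-a\big)\cot(\theta_1-\eta)
\]
is Lipschitz on $I$. It is the height at which the prolonged characteristic
meets the line $x=a$.

Let $\eta$ be an interior point of $I$ at which $s$ is differentiable. If
$s(\eta)>0$, then $x(s(\cdot),\cdot)=a$ near $\eta$, and
\[
H'=y_\eta-y_\sigma\,\frac{x_\eta}{x_\sigma}=\frac{J}{x_\sigma}>0 .
\]
If $s(\eta)=0$, then $s$ has a minimum at $\eta$, so $s'(\eta)=0$. In this case
$\theta=\theta_1-\eta$ and $x\ge a$, and \eqref{Dz} gives
\[
H'=\frac{x_\eta\cos\theta+y_\eta\sin\theta}{\sin\theta}
+\frac{x-a}{\sin^2\theta}\ge\frac{f}{q\sin\theta}>0,
\]
since $f=(U+V)/2>0$. So $H'>0$ almost everywhere, and $H$ is strictly
increasing.

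Two points with the same image $a+ib$ both satisfy $H(\eta)=b$. They therefore
have the same $\eta$, and then the same $\sigma=s(\eta)$.
\end{proof}

For $x_1\le a\le x_2$, the least value of $H$ is $\varphi(a)$. So the image of
$\Omega$ does not pass below the wall.

\subsection{Solutions of system \eqref{euler}}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm0}]
By Lemma \ref{inj}, $z$ is a homeomorphism of $\Omega$ onto a closed Jordan
region $PED$. Its sides are $\widehat{PE}=z(\Gamma)$, $\widehat{PD}=z(P'D')$ and
the image $\widehat{DE}$ of the characteristic $\eta=\eta_0$.

By \eqref{taylor} and \eqref{jac}, $|z(A)-z(B)|\ge|A-B|/C$ when $|A-B|$ is
small. By injectivity and compactness, this holds for all $A,B\in\Omega$. Thus
$z^{-1}$ is Lipschitz. By \eqref{taylor} it is differentiable, with derivative
$(Dz)^{-1}\circ z^{-1}\in C^{2/3}(PED)$. Away from $\widehat{PD}$ it is $C^2$,
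because $z\in C^2(\Omega^+)$.

We may now regard $(\sigma,r)$ as functions of $(x,y)$ and define
\[
\theta=\theta_1-r,\qquad q=q(\sigma),\qquad u+iv=qe^{i\theta}.
\]
Since $M$ is a smooth increasing function of $\sigma$, assertions (1) and (2)
follow. Multiplying $\rd z=\zeta$ by $qe^{-i\theta}=u-iv$ gives
\[
u\,\rd x+v\,\rd y=\lambda,\qquad \rho\,(u\,\rd y-v\,\rd x)=\mu .
\]
These forms are closed by \eqref{lin}. Hence \eqref{euler} holds in the interior
of $PED$, and up to the boundary by continuity.

The sonic curve is parametrized by $r\mapsto z(0,r)$, $0\le r\le\eta_0$. This
map is one-to-one and of class $C^{1,2/3}$, and $|z_r|\ge f/q>0$. By
\eqref{jac}, the arc $\widehat{DE}$ has inclination $\theta-\omega$. This proves
(3). Finally, $r$ increases strictly from $P'$ to $D'$ and from $D'$ to $E'$,
which is (4).
\end{proof}

\begin{remark}
If $\varphi$ and $\hat M$ are $C^\infty$, then the flow is $C^\infty$ on the
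closed region $PED$, and the sonic curve is $C^\infty$. Indeed, in this case
$f,g\in C^\infty(\Omega^+)$, and each pair $(f_j,g_j)=\pa_r^j(f,g)$ solves
\eqref{lin}. By \eqref{trace} and induction on $j$, the trace of this pair on
$\Gamma$ extends smoothly to $[0,r_0]$. Lemma \ref{max}, applied to
$f_j\pm\sqrt K g_j$, shows that every $f_j$ is bounded. Then so is every $g_j$,
because $\pa_\sigma g_j=-f_{j+1}$. By \eqref{lin}, all derivatives of $f$ and
$g$ are bounded. Hence $z$ and $z^{-1}$ are smooth up to the boundary.
\end{remark}

\end{document}
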